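\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathscr{P}}
\newcommand{\CQ}{\mathscr{Q}}
\newcommand{\CS}{\mathscr{S}}
\newcommand{\CG}{\mathscr{G}}
\newcommand{\s}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\half}{\tfrac12}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lift}{Lift}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

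\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A complete Baer-Krull theorem for positive cones and gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all liftings of an arbitrary prepositive cone from the residue algebra of an invariant gauge on a finite-dimensional simple algebra with involution. We give a necessary and sufficient condition for a lifting to exist, and show that an explicit group of characters permutes the liftings simply transitively. We also decide exactly when positive cones are compatible with gauges. This extends the Baer-Krull theorem of Astier and Unger, and corrects it for unitary involutions.
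\end{abstract}

\maketitle

\section{Introduction}

By the Baer-Krull theorem, the orderings of a valued field $(F,v)$ that lift a given ordering $Q$ of the residue field are permuted simply transitively by $\Hom(\Gamma_v,\{\pm1\})$. On a simple algebra with involution $(A,\s)$, the role of valuations is played by the gauges of Tignol and Wadsworth \cite{TW1,TW2}, and that of orderings by the positive cones of Astier and Unger \cite{AU-pos}.

The two notions were brought together in \cite{AU}. Let $w$ be a $\s$-invariant $v$-gauge with value set $\Gamma_w$, and let $\CQ$ be a positive cone over $Q$ on its residue algebra, with $1\in\CQ$. Then \cite[Thm.~8.9]{AU} states that $\CQ$ lifts over every lifting of $Q$ if and only if $\Gamma_w=\Gamma_v$, and counts the liftings in that case. For other gauges the liftings are described through the involution trace form, and the number of cosets of $\Gamma_v$ in $\Gamma_w$ is found to bear no clear relation to their number, cf.\ \cite[Thm.~8.2, Prop.~8.7, Ex.~8.10]{AU}.

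In this paper we solve the lifting problem for every invariant gauge and every prepositive cone $\CQ$, which need not be maximal and need not contain $1$. Theorem~\ref{main} gives an exact criterion for the existence of a lifting, and shows that the liftings form one orbit of an explicit group. If $\CQ$ contains an invertible element, this group is
\[
 \Hom\bigl(\Gamma_v/(\Gamma_v\cap2\qf{\Gamma_w}),\{\pm1\}\bigr),
\]
where $\qf{\Gamma_w}$ is the group generated by $\Gamma_w$. Such a cone lifts over every lifting of $Q$ if and only if \emph{$\Gamma_w$ is a group in which $\Gamma_v$ has odd index} (Theorem~\ref{all}).

For involutions of the first kind, the last condition amounts to $\Gamma_w=\Gamma_v$. For unitary involutions it is strictly weaker, and \cite[Thm.~8.9]{AU} fails as stated. The reason is that a positive cone need not extend to the real closure of $F$, contrary to \cite[Prop.~5.8]{AU-pos} and \cite[Thm.~5.8]{AU-sig}. Example~\ref{ex1} verifies both claims directly. It is akin to Cimpri\v{c}'s example of a formally real involution whose trace form is not semidefinite \cite{Cim}. We therefore prove everything that we need about positive cones.

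We first introduce a condition on the coarsenings of $v$, which we call being \emph{balanced} in $A$ (Section~\ref{sec:gauges}). We then describe the cones over a given ordering, and their graded analogues (Section~\ref{sec:cones}). Next we show that a positive cone is compatible with an invariant gauge precisely when $v$ is balanced (Section~\ref{sec:comp}). The lifting theorems and three examples come last (Section~\ref{sec:BK}).

\section{Notation}

Throughout, $F$ is a field of characteristic $0$ and $A$ is a finite-dimensional simple $F$-algebra with an involution $\s$ such that $F=Z(A)\cap\Sym(A,\s)$. We refer to \cite{BOI} for involutions and hermitian forms. Orderings contain $0$, and $F_P$ is a real closure of $F$ at the ordering $P$.

We fix a valuation $v$ on $F$, with value group $\Gamma_v$ and residue field $F_0$ of characteristic $0$. All values are taken in a sufficiently large divisible ordered abelian group $\Gamma$. We write $F^h$ for a Henselization of $(F,v)$ and put $A^h:=A\ox_FF^h$. If $P$ is compatible with $v$, we take $F^h\subseteq F_P$ and denote the resulting ordering of $F^h$ by $P^h$. We then call $P$ a \emph{lifting} of the ordering $Q$ that it induces on $F_0$.

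By the classical Baer-Krull theorem (cf.\ \cite{EP}), the sign functions of the liftings of $Q$ are exactly the characters $F^\x\to\{\pm1\}$ that send each unit to the sign of its residue. Thus $\Hom(\Gamma_v,\{\pm1\})$ acts simply transitively on the liftings, by
\[
 \chi P:=\{t\in F^\x\mid\chi(v(t))\,t\in P\}\cup\{0\}.
\]

If $\Theta$ is a convex subgroup of $\Gamma$ and $y$ takes values in $\Gamma\cup\{\infty\}$, the \emph{coarsening} $y_\Theta$ is the composition of $y$ with $\Gamma\to\Gamma/\Theta$. We write $\gamma>\Theta$ if $\gamma$ exceeds all elements of $\Theta$.

\section{Gauges}\label{sec:gauges}

We use the terminology of \cite{TW2}. A $v$-value function $N$ on a vector space $U$ has an associated graded space $\gr_N(U)$ over $\gr(F)$. The \emph{leading term} $\wt x$ of $x\in U$ is its class in degree $N(x)$. A value function with a splitting basis is a \emph{norm}. A \emph{$v$-gauge} on $A$ is a norm $y$ such that $y(1)=0$, $y(ab)\geq y(a)+y(b)$ for all $a,b$, and $\gr_y(A)=\bigoplus_\gamma A_\gamma$ is graded semisimple. In particular, for every homogeneous $x\in\gr_y(A)$ there is a homogeneous $z$ with $xzx=x$. We put $\Gamma_y:=y(A\sm\{0\})$.

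The gauge $y$ is \emph{$\s$-invariant} if $y\circ\s=y$, and we then denote the induced involutions on $\gr_y(A)$ and $A_0$ again by $\s$. It is \emph{$\s$-special} if $y(\s(a)a)=2y(a)$ for all $a\in A$. Since $F_0$ has characteristic $0$, the following results are available.

\begin{enumerate}[(G1)]
\item If $U$ is finite-dimensional, then $\dim\gr_N(U)\leq\dim U$, with equality if and only if $N$ is a norm. The restriction of a norm to a subspace is a norm \cite[Cor.~2.3, Prop.~2.5]{RTW}.

\item There is a $v$-gauge on $A$ \cite{FW}. Every $v$-gauge $y$ extends to a gauge on $A^h$, still denoted $y$, with the same splitting basis and graded algebra. The extension is $\s$-invariant if $y$ is, cf.\ \cite[Cor.~1.26]{TW1}, \cite[Cor.~1.4]{TW2}. Every coarsening $y_\Theta$ is a $v_\Theta$-gauge \cite[\S4]{TW2}.

\item Suppose that $A^h=\End_D(V)$ with $D$ a division algebra. Let $v_D$ be the unique extension of $v$ to $D$, and put $E:=\gr(D)$ and $\Lambda_v:=v_D(D^\x)$. The gauges on $A^h$ are the maps
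\[
 \End(\beta):a\mapsto\min_{\xi\neq0}\{\beta(a\xi)-\beta(\xi)\},
\]
where $\beta$ is a $v_D$-norm on $V$. The graded algebra of $\End(\beta)$ is $\End_E(\gr_\beta V)$ \cite[Prop.~1.19, Thm.~3.1]{TW1}. Hence every $\Gamma_y$ is a finite union of cosets of $\Lambda_v$ and contains $\Lambda_v$.

\item There is a $\s$-special $v$-gauge on $A$ if and only if $\s$ is anisotropic on $A^h$. Such a gauge is $\s$-invariant \cite[Prop.~1.1, Thm.~6.1]{TW2}.

\item In (G3), write $\s=\ad_h$, where $h$ is $\ve$-hermitian over $(D,\vt)$ and $\ve=\pm1$. A $\s$-invariant gauge is of the form $\End(\alpha)$ with $\alpha$ self-dual, i.e.,
$\alpha(\xi')=\min_{\xi\neq0}\{v_D(h(\xi,\xi'))-\alpha(\xi)\}$.
Then $h$ induces a nondegenerate form on $\gr_\alpha V$ with adjoint involution $\s$. See \cite[\S1]{TW2}, where the argument does not depend on $\ve$.
\end{enumerate}

If $A^h$ is not simple, it has two anti-isomorphic simple components, and we define $\Lambda_v$ using either one. Each coarsening $u$ of $v$ has its own group $\Lambda_u$, defined using the Henselization of $(F,u)$.

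\begin{defi}
Let $M:=\Lambda_v+\half\Gamma_v$. We say that $v$ is \emph{balanced} in $A$ if
\[
 \Lambda_{v_\Theta}\subseteq(M+\Theta)/\Theta\quad\text{for every convex subgroup $\Theta$ of $\Gamma$}.
\]
\end{defi}

This condition depends only on $v$ and on the Brauer class of $A$.

\begin{lemma}\label{auto}
The valuation $v$ is balanced in $A$ if it is Henselian, if it has rank at most one, or if $\s$ is of the first kind. In the last case $M=\half\Gamma_v$.
\end{lemma}

\begin{proof}
Let $u$ be a coarsening of $v$. In the first two cases $\Lambda_u$ is the image of $\Lambda_v$. In the third case $A$ is Brauer equivalent to a tensor product of quaternion algebras $(a_k,b_k)_F$, by Merkurjev's theorem \cite{Mer}. This product has a $u$-gauge for which the standard monomials form a splitting basis and the generators have values $\half u(a_k)$ and $\half u(b_k)$. Hence $\Lambda_u\subseteq\half\Gamma_u$ by (G3).
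\end{proof}

\begin{prop}\label{balanced}
Assume that $A^h$ is simple. Then $v$ is balanced in $A$ if and only if $A$ has a $v$-gauge $y$ with $\Gamma_y\subseteq M$.
\end{prop}

\begin{proof}
The Henselization of $F$ at any coarsening of $v$ embeds in $F^h$, so (G3) applies to all coarsenings. If $\Gamma_y\subseteq M$, then $\Lambda_{v_\Theta}\subseteq\Gamma_{y_\Theta}\subseteq(M+\Theta)/\Theta$ by (G2) and (G3).

Conversely, let $v$ be balanced. Choose a $v$-gauge $y$ on $A$, equal to $\End(\beta)$ on $A^h$, such that $\beta(V\sm\{0\})$ meets as few cosets of $M$ as possible. Suppose that it meets more than one, i.e., $\Gamma_y\not\subseteq M$. As $\Gamma_y$ is a finite union of cosets of $\Gamma_v$, there is a largest convex subgroup $\Theta$ such that $\Gamma_y\not\subseteq M+\Theta$. Put $u:=v_\Theta$ and $M':=(M+\Theta)/\Theta$.

\emph{Step 1: an idempotent close to $A$.}
By (G3), $\gr_{y_\Theta}(A)=\End_{E'}(W)$ for a graded division algebra $E'$ with grade group $\Lambda_u\subseteq M'$. Sorting the degrees by their cosets modulo $M'$ decomposes $W$ into at least two nonzero $E'$-subspaces. Let $\pi$ be the projection onto one of them. The degrees of $\pi\gr_{y_\Theta}(A)\pi$ lie in $M'$, and those of $\pi\gr_{y_\Theta}(A)(1-\pi)$ lie outside $M'$.

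The same holds in $\gr_{y_\Theta}(A^h)=\End(\gr_{\beta_\Theta}V)$, since this algebra is spanned by $\gr_{y_\Theta}(A)$ over scalars with degrees in $\Gamma_u$. So there is a coset $X$ of $M+\Theta$ such that the image of $\pi$ in $\gr_{\beta_\Theta}V$ has all its degrees in $X/\Theta$, and the kernel has none. Let $(\xi_k)$ be a splitting basis for $\beta$. Define $e\in A^h$ by $e\xi_k=\xi_k$ if $\beta(\xi_k)\in X$, and $e\xi_k=0$ otherwise. Then $e\neq0,1$, and the $y_\Theta$-leading term of $e$ is $\pi$. Hence there is $f\in A$ with $\eta:=y(f-e)>\Theta$.

Let $\Theta'$ be the convex subgroup generated by $\eta$, with $\Theta'=\Gamma$ if $\eta=\infty$. By maximality of $\Theta$ we have $\Gamma_y\subseteq M+\Theta'$. So there are indices $k,l$ and $\mu\in\Theta'$ such that
\begin{equation}\label{merge}
 \beta(\xi_k)\in X,\qquad\beta(\xi_l)\notin X,\qquad\beta(\xi_k)+\mu-\beta(\xi_l)\in M.
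\end{equation}

\emph{Step 2: we may assume that $\eta>2|\mu|$.}
Put $d:=f-e$ and $g:=1+d(2e-1)$. Since $y(g-1)>0$, the map $g$ is an isometry of $\beta$. Modulo elements of value at least $2\eta$, both $3f^2-2f^3$ and $geg^{-1}$ are congruent to $e+ed+de-2ede$. Replacing $f$, $e$, $(\xi_j)$ by $3f^2-2f^3$, $geg^{-1}$, $(g\xi_j)$ therefore at least doubles $\eta$, and preserves \eqref{merge}. Finitely many repetitions suffice because $\mu\in\Theta'$.

\emph{Step 3: a better gauge.}
Define a norm $\beta'$ with splitting basis $(\xi_j)$ by adding $\mu$ to those values $\beta(\xi_j)$ that lie in $X$. Let $y':=\End(\beta')$, so that $|y'-y|\leq|\mu|$. The four spaces $e_1A^he_2$, with $e_1,e_2\in\{e,1-e\}$, form a splitting decomposition for $y'$, and $y'-y$ is constant on each of them.

Let $0\neq z\in e_1A^he_2$, and let $f_1,f_2\in\{f,1-f\}$ correspond to $e_1,e_2$. Choose $z_0\in A$ with $y(z_0-z)>y(z)$. Then $y'(e_1z_0e_2-z)>y'(z)$, and
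\[
 y'(f_1z_0f_2-e_1z_0e_2)\geq y(z)+\eta-|\mu|>y'(z).
\]
So $z$ has the same $y'$-leading term as $f_1z_0f_2\in A$, and thus $\gr_{y'}(A)=\gr_{y'}(A^h)$. By (G1), $y'|_A$ is a $v$-gauge whose extension to $A^h$ is $y'$. By \eqref{merge}, the values of $\beta'$ meet fewer cosets of $M$ than those of $\beta$, a contradiction.
\end{proof}

\section{Positive cones}\label{sec:cones}

Let $B$ be an algebra over an ordered field $(F,P)$, with an $F$-linear involution $\s$. A \emph{prepositive cone} on $B$ over $P$ is a set $\CP$, with $\{0\}\subsetneq\CP\subseteq\Sym(B,\s)$, that is closed under sums and under the maps $a\mapsto t\s(x)ax$ for $t\in P$ and $x\in B$, and is \emph{proper}, i.e., $\CP\cap-\CP=\{0\}$. This is equivalent to \cite[Def.~4.1]{AU}. We simply say \emph{cone}. A \emph{positive cone} is a maximal cone.

Now let $B$ be a graded $\gr(F)$-algebra with involution, and let $P$ be compatible with $v$. A \emph{graded cone} over $P$ is a proper set $\CG\supsetneq\{0\}$ of homogeneous symmetric elements that is closed under sums of elements of equal degree, and under $a\mapsto\wt t\s(x)ax$ for $t\in P$ and homogeneous $x$. Cones are the special case in which the valuation and the grading are trivial.

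\begin{remark}\label{split}
Suppose that $Z(A)=F(z)$ with $\s(z)=-z\neq0$ and $z^2\in P$. Since $\s(z)az=-z^2a$, there is no cone over $P$ on $A$, and none over $P^h$ on $A^h$. Nor is there a graded cone over $P$ for any invariant gauge: the central element $\wt z$ is not nilpotent, so its square is the leading term of $z^2$. We may disregard this case below. Then $A\ox_FF_P$ is simple, and so is $A^h$ if $P$ is compatible with $v$.
\end{remark}

\subsection{Reduction to division algebras}

Let $E$ be a graded division algebra over $\gr(F)$ with involution $\vt$. Let $h$ be a nondegenerate graded $\ve$-hermitian form on a finite-dimensional graded right $E$-space $W$, and let $(B,\s)=(\End_E(W),\ad_h)$. We identify $a\in B$ with the sesquilinear form
\[
 h_a(\xi,\xi'):=h(\xi,a\xi').
\]
Symmetric elements correspond to $\ve$-hermitian forms, and $\s(p)aq$ corresponds to $h_a(p\,\cdot,q\,\cdot)$.

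An \emph{$\ve$-cone} on $E$ is defined like a graded cone, but consists of elements $c$ with $\vt(c)=\ve c$. For a homogeneous linear map $\vf:W\to E$, let $\vf^*c$ be the form $(\xi,\xi')\mapsto\vt(\vf(\xi))\,c\,\vf(\xi')$. For an $\ve$-cone $C$, let $C^W$ be the set of all sums of forms $\vf^*c$ of equal degree with $c\in C$. The next lemma is a graded version of the Morita correspondence of \cite[\S4]{AU-pos}.

\begin{lemma}\label{morita}
The map $C\mapsto C^W$ is a bijection from the $\ve$-cones on $E$ over $P$ to the graded cones on $B$ over $P$. If $a\in C^W$ and $\xi\in W$ is homogeneous, then $h_a(\xi,\xi)$ lies in $C$, and is zero only if $a\xi=0$. Consequently,
\begin{equation}\label{aniso}
 \s(x)ax=0\ \Rightarrow\ ax=0\qquad\text{for $a\in C^W$ and homogeneous $x\in B$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_a=\sum\vf_i^*c_i$ with $c_i\in C\sm\{0\}$. Then $h_a(\xi,\xi)$ is a sum of elements of $C$, and vanishes only if all $\vf_i(\xi)$ do. This proves the last two assertions. It also shows that $C^W$ is proper, hence a graded cone, and that $C^W$ determines $C$.

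Let $\CG$ be a graded cone and $a\in\CG$. Suppose that $h_a(\xi,\xi)=0$ and $a\xi\neq0$ for some homogeneous $\xi$. Then there is a homogeneous $\xi'$ with $h_a(\xi,\xi')=1$ and $h_a(\xi',\xi')=0$. Let $p$ be a projection of degree $0$ onto $\xi E\oplus\xi'E$, and let $p'$ be $p$ followed by the map $\xi\mapsto\xi$, $\xi'\mapsto-\xi'$. Then $\s(p')ap'=-\s(p)ap\neq0$, which is impossible in $\CG$.

It follows that $h_a$ has a homogeneous orthogonal basis $(\xi_i)$. So $h_a=\sum\vf_i^*h_a(\xi_i,\xi_i)$ for the dual basis $(\vf_i)$. Let $C$ be the set of homogeneous $c$ such that $\vf^*c\in\CG$ for all homogeneous $\vf$. It contains $h_a(\xi,\xi)$ for every homogeneous $\xi$, because $\vf^*h_a(\xi,\xi)$ corresponds to $\s(x)ax$ with $x=\xi\vf(\cdot)$. Hence $C$ is an $\ve$-cone and $\CG=C^W$.
\end{proof}

With the trivial grading the lemma applies to $A$. In particular, every cone on $A$ contains an invertible element.

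\subsection{The cones over a given ordering}

We call $P$ \emph{non-nil} if some hermitian form over $(A,\s)$ has infinite order in the Witt group of $(A\ox_FF_P,\s)$.

\begin{prop}\label{rigid}
There is a cone on $A$ over $P$ if and only if $P$ is non-nil. In this case there are exactly two, $\CP$ and $-\CP$. In particular, every cone on $A$ is a positive cone and is generated by any of its nonzero elements.
\end{prop}

The existence criterion and the number of \emph{positive} cones are stated in \cite[Prop.~6.6, Thm.~7.5]{AU-pos}. Our proof uses the local-global principle in the manner of \cite{AU-PS,AU-sig}, and the construction of \cite[Ex.~3.13]{AU-pos}.

\begin{proof}
Let $\s$ be adjoint to an $\ve$-hermitian form over a division algebra with involution $(D,\vt)$. By Lemma~\ref{morita} and Morita equivalence, we may work with $\ve$-cones and $\ve$-hermitian forms over $(D,\vt)$. In the alternating case, and in the case of Remark~\ref{split}, there are no cones and the Witt group over $F_P$ is zero. Otherwise forms over $D$ are diagonalizable, and the Witt group over $F_P$ is cyclic.

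We claim that \emph{if a form $g$ is hyperbolic over $F_P$, then $q\ox g$ is hyperbolic for some nonzero quadratic form $q$ over $F$ that is positive definite at $P$.} Indeed, the involution trace form $T\simeq\qf{t_1,\dots,t_r}$ of $\ad_g$, where $t_i\in F^\x$, is hyperbolic over $F_P$. So half of the $t_i$ lie in $P$. Each $|t_i|$ is a similarity factor of $q_0:=\bigotimes_i\qf{1,|t_i|}$. Hence the trace form $q_0\ox q_0\ox T$ of $\ad_{q_0\ox g}$ is hyperbolic. By \cite[Thm.~3.2]{LU}, an involution whose trace form has signature $0$ at all orderings has a hyperbolic multiple. So a multiple of $q_0$ will do.

Let $C,C'$ be $\ve$-cones over $P$, and let $a\in C$ and $b\in C'$ be nonzero. Since the Witt group over $F_P$ is cyclic, there are $m,n\geq0$, not both zero, and $\delta=\pm1$ such that $m\x\qf a\perp n\x\qf{-\delta b}$ is hyperbolic over $F_P$. With $q$ as in the claim, the forms $m\x q\ox\qf a$ and $n\x q\ox\qf{\delta b}$ are Witt equivalent. They are anisotropic because $C$ and $C'$ are proper, so they are isometric and nonzero. Hence $\delta b$ lies in the $\ve$-cone generated by $a$. If $C'=C$, then $\delta=1$, and so $C$ is generated by any nonzero element. In general, $\delta b$ therefore generates both $C$ and $\delta C'$, and $C'=\pm C$.

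The claim also shows that $\qf a$ has infinite order over $F_P$, so $P$ is non-nil. Conversely, if $P$ is non-nil, scalar extension to $F_P$ is a nonzero homomorphism $s$ from the Witt group to $\Z$. It takes finitely many values on one-dimensional forms. Let $m>0$ be the largest. If $s\qf a=s\qf b=m$, then $a+b\neq0$ and $\qf{a,b}\simeq\qf{a+b,c}$ for some $c$, which forces $s\qf{a+b}=m$. Thus $\{a\mid s\qf a=m\}\cup\{0\}$ is an $\ve$-cone over $P$.
\end{proof}

\begin{remark}
A non-maximal cone is proposed in \cite[\S3]{AU-tri}. However, the matrix attached to its generator in \cite[Lemma~3.1]{AU-tri} has determinant $y-(y-1)^2$, with $y$ infinitesimal. The generator thus has signature $0$ and lies in no cone.
\end{remark}

\subsection{Graded cones}

From now on, $w$ is a $\s$-invariant $v$-gauge on $A$ with graded algebra $\gr(A)=\bigoplus A_\gamma$, and $P$ is a lifting of an ordering $Q$ of $F_0$.

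For a cone $\CP$ on $A$ over $P$, or on $A^h$ over $P^h$, let $\gr\CP$ be the set of leading terms of its elements, including $0$. We put $\CP_0:=\gr\CP\cap A_0$. This is the set $\pi_w(\CP\cap R_w)$ of \cite{AU}. The set $\gr\CP$ has all properties of a graded cone except possibly properness. It is proper if and only if
\[
 w(a+b)=\min\{w(a),w(b)\}\quad\text{for all }a,b\in\CP.
\]
As in \cite[\S6]{AU}, we then say that $\CP$ and $w$ are \emph{compatible}.

\begin{prop}\label{hensel}
The map $\CS\mapsto\gr\CS$ is a bijection from the cones on $A^h$ over $P^h$ to the graded cones on $\gr(A)$ over $P$. Every such graded cone satisfies \eqref{aniso} and is generated by any of its nonzero elements. If it contains an invertible element, then $\Gamma_w\subseteq M$.
\end{prop}

\begin{proof}
We use the notation of (G3) and (G5). Let $C$ be an $\ve$-cone on $D$ over $P^h$, let $0\neq c\in C$, and let $c'=\ve\vt(c')$ have the same leading term as $c$. By Hensel's lemma $c^{-1}c'=z^2$ with $z\in F^h(c^{-1}c')$. This field is fixed by $\Int(c^{-1})\circ\vt$, so $c'=\vt(z)cz\in C$. Thus:
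\begin{enumerate}[(a)]
\item membership in $C$ depends only on the leading term.
\end{enumerate}
Hence the set $\wt C$ of leading terms is proper, and is an $\ve$-cone on $E$. Conversely, the elements $c=\ve\vt(c)$ with leading term in a given $\ve$-cone on $E$ form an $\ve$-cone on $D$. So $C\mapsto\wt C$ is a bijection. Since $C$ is generated by one element and leading terms do not cancel, we also obtain:
\begin{enumerate}
\item[(b)] $v_D(C\sm\{0\})$ is a single coset of $2\Lambda_v+\Gamma_v=2M$.
\end{enumerate}

For a norm $\beta$ on $V$ and a sesquilinear form $b$ on $V$, put
\[
 N_\beta(b):=\min_{\xi,\xi'\neq0}\{v_D(b(\xi,\xi'))-\beta(\xi)-\beta(\xi')\}.
\]
Gram matrices in a splitting basis show that the graded space of $N_\beta$ is the space of sesquilinear forms on $\gr_\beta V$. As $\alpha$ is self-dual, $w(a)=N_\alpha(h_a)$, and $\wt a$ corresponds to the leading term of $h_a$. The leading term of $\vf^*c$ is $\wt\vf^{\,*}\wt c$, and such terms cannot cancel because $\wt C^{\gr V}$ is proper. Hence $\gr(C^V)=\wt C^{\gr V}$. The bijection and \eqref{aniso} now follow from Lemma~\ref{morita}.

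By Proposition~\ref{rigid}, the only graded cones over $P$ are a given one and its negative. So each is generated by any nonzero element. Finally, let $a\in\wt C^{\gr V}$ be invertible. By Lemma~\ref{morita}, $\deg a+2\alpha(\xi)$ lies in the coset (b) for every $\xi\neq0$. So all differences $\alpha(\xi)-\alpha(\xi')$ lie in $M$.
\end{proof}

\begin{defi}
A cone $\CQ$ on $A_0$ over $Q$ is \emph{$P$-stable} if
\[
 \wt t\,\s(x)\,\CQ\,x\subseteq\CQ
\]
for all $\gamma\in\half\Gamma_v$, all $x\in A_\gamma$ and all $t\in P$ with $v(t)=-2\gamma$.
\end{defi}

The condition is automatic for $\gamma\in\Gamma_v$, since $x$ is then a scalar multiple of an element of $A_0$.

\begin{lemma}\label{stable}
A cone $\CQ$ on $A_0$ over $Q$ is $P$-stable if and only if $\CQ=\CG\cap A_0$ for some graded cone $\CG$ on $\gr(A)$ over $P$.
\end{lemma}

\begin{proof}
The degree $0$ part of a graded cone clearly satisfies the stability condition. Conversely, let $\CQ$ be $P$-stable. Let $\CG$ consist of all sums of terms $\wt t\s(x)ax$ of equal degree, with $t\in P$, $a\in\CQ$ and $x$ homogeneous. Then $\CG\cap A_0=\CQ$, and we only have to show that $\CG$ is proper.

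Suppose that $\sum_i\wt t_i\s(x_i)a_ix_i=0$, with terms of equal degree and a nonzero first term. Choose a homogeneous $z$ with $x_1zx_1=x_1$, and apply the map $b\mapsto\wt t_1^{\,-1}\s(z)bz$. We obtain a vanishing sum of elements of $\CQ$, so its first term $\s(x_1z)a_1x_1z$ is zero. Multiplying by $\s(x_1)$ on the left and by $x_1$ on the right gives $\s(x_1)a_1x_1=0$, a contradiction.
\end{proof}

\section{Compatibility of positive cones and invariant gauges}\label{sec:comp}

We now descend from $F^h$ to $F$. This is where the coarsenings of $v$ intervene.

\begin{prop}\label{descent}
Let $\CS$ be a cone on $A^h$ over $P^h$. Then $\CS\cap A\neq\{0\}$ if and only if $v$ is balanced in $A$.
\end{prop}

\begin{proof}
If $\CS\cap A\neq\{0\}$, it is a cone on $A$ and contains an invertible element $a$. Let $\tau:=\Int(a^{-1})\circ\s$. Then $a^{-1}\CS$ is a cone on $(A^h,\tau)$ containing $1$, so $\tau$ is anisotropic on $A^h$ by \eqref{aniso}. By (G4) there is a $\tau$-invariant $v$-gauge $y$ on $A$. Proposition~\ref{hensel}, applied to $\tau$ and $y$, gives $\Gamma_y\subseteq M$. So $v$ is balanced by Proposition~\ref{balanced}.

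Conversely, let $v$ be balanced. Choose a $v$-gauge $y$ on $A$ with $\Gamma_y\subseteq M$, equal to $\End(\beta)$ on $A^h$. Let $(\xi_k)$ be a splitting basis for $\beta$ and write $\CS=C^V$. We use (a) and (b) from the proof of Proposition~\ref{hensel}. After adding a constant to $\beta$, we find by (b) elements $c_k\in C$ with $v_D(c_k)=2\beta(\xi_k)$. Let $b$ be the diagonal form with entries $c_k$ in the basis $(\xi_k)$. Then $b(\xi,\xi)\in C$ and $v_D(b(\xi,\xi))=2\beta(\xi)$ for all $\xi$.

Let $U$ be the graded space spanned by the $N_\beta$-leading terms of the forms $h_a$ with $a\in A$. It is nonzero. It is stable under $g\mapsto g(p\,\cdot,q\,\cdot)$ for all $p,q$ in $\gr_y(A)=\End_E(\gr_\beta V)$. Taking $p$ and $q$ of rank one, we see that $U$ contains all sesquilinear forms on $\gr_\beta V$. So there is $a\in A$ with $N_\beta(h_a-b)>0$. Replacing $a$ by $\half(a+\s(a))$, we may assume that $a$ is symmetric.

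For $\xi\neq0$, the elements $h_a(\xi,\xi)$ and $b(\xi,\xi)$ have the same leading term, so $h_a(\xi,\xi)\in C\sm\{0\}$ by (a). Diagonalizing $h_a$ gives $0\neq a\in\CS$.
\end{proof}

\begin{thm}\label{compat}
Let $\CP$ be a positive cone on $A$ over $P$. The following are equivalent:
\begin{enumerate}[$(1)$]
\item $\CP$ and $w$ are compatible.
\item $\CP$ is contained in a cone on $A^h$ over $P^h$.
\item $v$ is balanced in $A$.
\end{enumerate}
In particular, compatibility depends neither on $\CP$ nor on $w$.
\end{thm}

\begin{proof}
By Proposition~\ref{rigid}, $P$ is non-nil. Hence so is $P^h$, and there are exactly two cones $\pm\CS$ on $A^h$ over $P^h$. The set $\CS\cap A$ is $\{0\}$ or $\pm\CP$. So $(2)\Leftrightarrow(3)$ by Proposition~\ref{descent}, and $(2)\Rightarrow(1)$ by Proposition~\ref{hensel}.

$(1)\Rightarrow(2)$: Since $\gr\CP$ is a graded cone, we may assume that $\gr\CP=\gr\CS$. Write $\CS=C^V$ and let $a\in\CP$. Consider the idempotents $e\in A^h$ with $w(e)\geq0$ and $a-ae\in\CS$. One of them is $e=1$. We choose one of minimal rank and show that $ae=0$, which gives $a\in\CS$.

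Suppose that $\delta:=w(ae)<\infty$. As $ae$ is symmetric, $\s(e)ae=ae$. The value function $N(x):=\min\{w(x),w(ax)-\delta\}$ on $A^h$ restricts to a norm on $A$, by (G1) and the embedding $x\mapsto(x,ax)$ of $A$ in $A\oplus A$. Comparing dimensions gives $\gr_N(A)=\gr_N(A^h)$. Since $N(e)=0$, there is $x\in A$ with $N(x-e)>0$. Then
\[
 \s(x)ax-ae=\s(x)a(x-e)+\s(x-e)ae
\]
has value greater than $\delta$. So the leading term of $ae$ lies in $\gr\CP=\gr\CS$.

Put $b:=h_{ae}$. By Lemma~\ref{morita} and (a) in the proof of Proposition~\ref{hensel}, there is $\xi\neq0$ such that $c:=b(\xi,\xi)$ lies in $C$ and $v_D(c)=\delta+2\alpha(\xi)$. We have $b(e\xi,e\xi)=c$ and $\alpha(e\xi)\geq\alpha(\xi)$, and $N_\alpha(b)=\delta$ forces equality. So we may assume that $e\xi=\xi$.

Let $\vf:=c^{-1}b(\xi,\cdot)$ and $p:=\xi\vf(\cdot)$. Then $p$ is an idempotent of rank one with $ep=pe=p$. Moreover $w(p)\geq0$, since $v_D(\vf(\xi'))\geq\alpha(\xi')-\alpha(\xi)$ for all $\xi'$. Finally $h_{ap}=\vf^*c$, so $ap\in\CS$. Thus $e-p$ contradicts the minimality of $e$.
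\end{proof}

\begin{cor}\label{graded}
If $v$ is balanced in $A$, then $\CP\mapsto\gr\CP$ is a bijection from the positive cones on $A$ over $P$ to the graded cones on $\gr(A)$ over $P$.
\end{cor}

\begin{proof}
The map is well defined by Theorem~\ref{compat}, and injective since $\gr(-\CP)=-\gr\CP$. Given a graded cone $\gr\CS$, the set $\CP:=\CS\cap A$ is a cone by Proposition~\ref{descent}. Then $\gr\CP=\gr\CS$, because any nonzero element generates $\gr\CS$.
\end{proof}

The next corollary replaces the existence statement of \cite[Thm.~5.16]{AU}, cf.\ Example~\ref{ex2}.

\begin{cor}
Let $\CP$ be a positive cone on $A$ over $P$ with $1\in\CP$. There is a $\s$-special $v$-gauge compatible with $\CP$ if and only if $v$ is balanced in $A$.
\end{cor}

\begin{proof}
The proof of $(3)\Rightarrow(2)$ in Theorem~\ref{compat} does not involve $w$. So if $v$ is balanced, $\s$ is anisotropic on $A^h$ by \eqref{aniso}, and (G4) provides a $\s$-special gauge. The rest follows from $(1)\Leftrightarrow(3)$.
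\end{proof}

For the lifting problem we need to detect compatibility in degree $0$.

\begin{prop}\label{degzero}
Let $\CP$ be a positive cone on $A$ over $P$. If $\CP_0$ is nonzero and proper, then $\CP$ and $w$ are compatible.
\end{prop}

\begin{proof}
Fix $c\in\CP$ with $w(c)=0$. We first reduce to the case where $\Gamma$ has finite rank. Given $a,b\in\CP$, choose a splitting basis of $A$. Let $F_1\subseteq F$ be a finitely generated field containing the structure constants, the matrix entries of $\s$, and the coordinates of $1,a,b,c$. The $F_1$-span $A_1$ of the basis is an $F_1$-form of $(A,\s)$. The restriction of $w$ to $A_1$ is a gauge, since $\gr(A_1)\ox\gr(F)=\gr(A)$. The cone $\CP\cap A_1$ satisfies the hypothesis and contains $a$ and $b$, and $w(A_1\sm\{0\})$ spans a finite-dimensional $\Q$-space. This gives the reduction.

We use induction on the rank of $\Gamma$, the case $\Gamma=0$ being trivial. Let $\Theta$ be the smallest nonzero convex subgroup. Put $u:=v_\Theta$ and $w':=w_\Theta$, both over $F$ and over $F^h$. Note that $(F^h,u)$ is Henselian.

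The valuation $v$ induces a valuation of rank at most one on the residue field $k$ of $(F,u)$, so $k$ is dense in its Henselization $k^h$. Take the unramified extension with residue field $k^h$ of the Henselization of $(F,u)$. It is Henselian for $v$, so it contains $F^h$. Hence the residue field of $(F^h,u)$ lies in $k^h$. Working coordinatewise, we obtain:
\begin{itemize}
\item[$(*)$] for $0\neq x\in A^h$ and $\eta\in\Theta$ there is $x_0\in A$ with $w(x-x_0)>w(x)+\eta$; if $x\in P^h$, we can take $x_0\in P$.
\end{itemize}

Let $S$ be the set of symmetric $s\in A^h$ with $w'(s)\geq0$ such that for every $\eta\in\Theta$ there is $s_0\in\CP$ with $w(s-s_0)>\eta$. This set is closed under sums, and contains all symmetric $s$ with $w'(s)>0$. By $(*)$ it is also closed under $s\mapsto t\s(x)sx$, whenever $t\in P^h$, $x\in A^h$ and $u(t)+2w'(x)\geq0$. Let $Y$ be the image of $S$ in the degree $0$ part of $\gr_{w'}(A^h)$.

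We claim that $Y$ is proper. Otherwise there is $s\in S\cap-S$ with $w'(s)=0$. Choose $x\in A^h$ with $w(x)=-w(s)$ such that the $w$-residue $g\in A_0$ of $sx$ is a nonzero idempotent. Then $w'(x)=0$, and
\[
 sx+\s(x)s=\s(1+x)s(1+x)-s-\s(x)sx\in S\cap-S.
\]
Taking $\eta=0$ gives $g+\s(g)\in\CP_0\cap-\CP_0=\{0\}$. So $g$ and $-g=\s(g)$ are both nonzero idempotents, which is absurd.

Thus $Y$ is a $P^h$-stable cone for the gauge $w'$ on $A^h$, and it contains the class of $c$. By Lemma~\ref{stable} and Proposition~\ref{hensel}, applied over $(F^h,u)$, there is a cone $\CS$ on $A^h$ over $P^h$ with $Y\subseteq\gr_{w'}\CS$.

The degree $0$ part of $\gr_{w'}\CP$ is nonzero and contained in $Y$, hence proper. By induction $\gr_{w'}\CP$ is a graded cone, so it is generated by the class of $c$. Therefore $\gr_{w'}\CP\subseteq\gr_{w'}\CS$. Elements with the same $w'$-leading term have the same $w$-leading term, so $\gr_w\CP\subseteq\gr_w\CS$. The latter set is proper by Proposition~\ref{hensel}.
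\end{proof}

\section{The Baer-Krull theorem}\label{sec:BK}

Let $\CQ$ be any prepositive cone on $(A_0,\s)$ over $Q$. Following \cite[\S8]{AU}, a \emph{lifting} of $\CQ$ is a positive cone $\CP$ on $A$, over a lifting of $Q$, such that $\CP_0=\CQ$. Let $\lift(\CQ)$ be the set of orderings of $F$ over which $\CQ$ has a lifting. We define
\[
 \Gamma_\CQ:=\{\gamma\in\Gamma\mid\CQ\cdot A_\gamma\neq\{0\}\}
 \quad\text{and}\quad
 \Sigma_\CQ:=\qf{\Gamma_v\cap2\Gamma_\CQ}.
\]
The set $\Gamma_\CQ$ is a union of cosets of $\Gamma_v$, and $\Gamma_v\subseteq\Gamma_\CQ\subseteq\Gamma_w$. So $\Sigma_\CQ$ is a subgroup of $\Gamma_v$ that contains $2\Gamma_v$ with finite index.

\begin{thm}\label{main}\mbox{}
\begin{enumerate}[$(1)$]
\item Let $P$ be a lifting of $Q$. Then $\CQ$ has a lifting over $P$ if and only if $\CQ$ is $P$-stable and $v$ is balanced in $A$. This lifting is unique and is compatible with $w$.

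\item If $\lift(\CQ)\neq\varnothing$, then $\Hom(\Gamma_v/\Sigma_\CQ,\{\pm1\})$ acts simply transitively on $\lift(\CQ)$, and hence on the liftings of $\CQ$.

\item Assume that $\CQ$ contains an invertible element and is $P$-stable for some lifting $P$ of $Q$. Then $v$ is automatically balanced in $A$, and
\[
 \Sigma_\CQ=\Gamma_v\cap2\qf{\Gamma_w}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\CP$ be a lifting of $\CQ$ over $P$. It is compatible with $w$ by Proposition~\ref{degzero}. So $v$ is balanced by Theorem~\ref{compat}, and $\CQ$ is $P$-stable by Lemma~\ref{stable}. The only other cone over $P$ is $-\CP$, and its residue is $-\CQ\neq\CQ$. The converse follows from Lemma~\ref{stable} and Corollary~\ref{graded}.

(2) Let $P\in\lift(\CQ)$ and $\chi\in\Hom(\Gamma_v,\{\pm1\})$. By (1), $\chi P\in\lift(\CQ)$ if and only if
\[
 \chi(2\gamma)\,\wt t\,\s(x)\CQ x\subseteq\CQ
\]
for all $\gamma\in\half\Gamma_v$, $x\in A_\gamma$ and $t\in P$ with $v(t)=-2\gamma$. Since $\CQ$ is $P$-stable and proper, this holds for a given $\gamma$ if and only if $\chi(2\gamma)=1$ or $\s(x)\CQ x=\{0\}$ for all $x\in A_\gamma$. By \eqref{aniso}, the second alternative means that $\gamma\notin\Gamma_\CQ$. So $\chi P\in\lift(\CQ)$ if and only if $\chi$ is trivial on $\Sigma_\CQ$.

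(3) Here $\Gamma_\CQ=\Gamma_w$. By Lemma~\ref{stable} and Proposition~\ref{hensel} we have $\Gamma_w\subseteq M$, so $v$ is balanced by Proposition~\ref{balanced}. As $\Gamma_w$ is a union of cosets of $\Lambda_v$, we also obtain
\begin{equation}\label{values}
 \Gamma_w=\Lambda_v+(\Gamma_w\cap\half\Gamma_v).
\end{equation}
The group generated by $\Gamma_w\cap\half\Gamma_v$ is $\half\Sigma_\CQ$, and it contains $\Lambda_v\cap\half\Gamma_v$. Hence $\qf{\Gamma_w}=\Lambda_v+\half\Sigma_\CQ$, and $\qf{\Gamma_w}\cap\half\Gamma_v=\half\Sigma_\CQ$.
\end{proof}

\begin{remark}
Stability involves only finitely many signs. Let $\gamma_1,\dots,\gamma_r$ represent the cosets of $\Gamma_v$ in $\Gamma_\CQ\cap\half\Gamma_v$. For $\CQ$ to be stable at some ordering, there must be $t_k\in F$ with $v(t_k)=-2\gamma_k$ and $\wt t_k\s(x)\CQ x\subseteq\CQ$ for all $x\in A_{\gamma_k}$. Given such elements, the argument for (2) shows that $\CQ$ is $P$-stable if and only if $t_1,\dots,t_r\in P$.
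\end{remark}

\begin{thm}\label{all}
The following are equivalent:
\begin{enumerate}[$(1)$]
\item $\CQ$ has a lifting over every lifting of $Q$.
\item $v$ is balanced in $A$ and $\Gamma_\CQ\cap\half\Gamma_v=\Gamma_v$.
\end{enumerate}
If $\CQ$ contains an invertible element, they are also equivalent to:
\begin{enumerate}
\item[$(3)$] $\Gamma_w$ is a group and $[\Gamma_w:\Gamma_v]$ is odd.
\end{enumerate}
If moreover $\s$ is of the first kind, they are equivalent to $\Gamma_w=\Gamma_v$.
\end{thm}

\begin{proof}
The equality in (2) says that $\Sigma_\CQ=2\Gamma_v$. It implies that $\CQ$ is $P$-stable for every lifting $P$ of $Q$. So $(1)\Leftrightarrow(2)$ by Theorem~\ref{main}.

Let $\CQ$ contain an invertible element. Then (3) implies the equality in (2), and $v$ is balanced by Theorem~\ref{main}(3). Conversely, (2) and \eqref{values} give $\Gamma_w=\Lambda_v$, and show that the finite group $\Lambda_v/\Gamma_v$ has no element of order $2$. If $\s$ is of the first kind, this group is killed by $2$ (Lemma~\ref{auto}), so it is trivial.
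\end{proof}

We can now answer the question that precedes \cite[Ex.~8.10]{AU}: the number of liftings is governed by the group that $\Gamma_w$ generates.

\begin{cor}
Assume that $\CQ$ contains an invertible element and has a lifting, and that $\Gamma_v/2\Gamma_v$ is finite. Then $\CQ$ has exactly $[\Gamma_v:\Gamma_v\cap2\qf{\Gamma_w}]$ liftings. If $\s$ is of the first kind, then
\[
 |\lift(\CQ)|\cdot[\qf{\Gamma_w}:\Gamma_v]=|\Gamma_v/2\Gamma_v|.
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{main}. For the first kind, $2\qf{\Gamma_w}\subseteq\Gamma_v$ by \eqref{values} and Lemma~\ref{auto}.
\end{proof}

Both gauges in \cite[Ex.~8.10]{AU} satisfy $\qf{\Gamma_w}=\half\Gamma_v$, which explains why each admits exactly one lifting.

When the residue algebra is of the same sort as $A$, liftings always exist, as they do for fields.

\begin{cor}
If $A_0$ is simple and $Z(A_0)\cap\Sym(A_0,\s)=F_0$, then every prepositive cone $\CQ$ on $A_0$ has a lifting.
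\end{cor}

\begin{proof}
Such a cone contains an invertible element, so it suffices to find $P$ such that $\CQ$ is $P$-stable. As $A_0$ is simple, so is $A^h$, and the degrees of $\gr_\alpha V$ form one coset of $\Lambda_v$. Hence $\Gamma_w=\Lambda_v$, and for $\gamma\in\Lambda_v$ we have $A_\gamma=xA_0$ with $x$ invertible.

Let $H:=\{t\in F^\x\mid v(t)\in2\Lambda_v\}$. For $t\in H$, choose an invertible $x$ of degree $-\half v(t)$. Then $\wt t\s(x)\CQ x$ is a cone on $A_0$ over $Q$ that does not depend on $x$. By Proposition~\ref{rigid} it equals $s(t)\CQ$ with $s(t)=\pm1$. The map $s$ is a character of $H$. It is trivial on $F^{\x2}$ and sends each unit to the sign of its residue. Any extension of $s$ to a character $F^\x\to\{\pm1\}$ is the sign function of a lifting $P$ of $Q$, and $\CQ$ is $P$-stable.
\end{proof}

We finish with three examples. The first shows that odd indices greater than $1$ occur in Theorem~\ref{all}.

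\begin{ex}\label{ex1}
Let $F=\R(\!(s)\!)(\!(t)\!)$, with its Henselian valuation $v$ of value group $\Z^2$, and let $\omega\in\C$ be a primitive cube root of unity. Let $A$ be the division algebra over $F(\omega)$ with generators $i,j$ and relations
\[
 i^3=s,\qquad j^3=t,\qquad ij=\omega ji.
\]
Let $\s$ be the unitary involution that fixes $i$ and $j$, and let $w$ be the valuation extending $v$. Then $\Gamma_w=\tfrac13\Gamma_v$, and $A_0=\C$ with complex conjugation. Let $\CQ=\R_{\geq0}$.

The elements $m_{(a,b)}:=\omega^{ab}i^aj^b$, for $(a,b)\in\Z^2$, are symmetric. They satisfy
\[
 m_\gamma m_\delta m_\gamma=m_{2\gamma+\delta}\quad\text{and}\quad s^at^bm_\delta=m_{(3a,3b)+\delta}.
\]
Every nonzero symmetric element has the same leading term as a unique $rm_\gamma$ with $r\in\R^\x$. For a character $\chi:\Z^2\to\{\pm1\}$, let $\CP_\chi$ consist of $0$ and the symmetric elements with $r\chi(\gamma)>0$. The two identities show that $\CP_\chi$ is a cone over the ordering in which $s$ and $t$ have signs $\chi(1,0)$ and $\chi(0,1)$. It is maximal because $\CP_\chi\cup-\CP_\chi=\Sym(A,\s)$. It contains $1$, and its residue is $\CQ$.

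So $\CQ$ lifts over all four orderings of $F$, although $[\Gamma_w:\Gamma_v]=9$. The involution $\s$ is positive at no ordering, since $\Trd(\s(i)i)=0$. Moreover, $\s$ exchanges two of the three primitive idempotents of $F(\omega,i)\ox_FF_P$, so it is isotropic over $F_P$. By \eqref{aniso}, $\CP_\chi$ does not extend to $A\ox_FF_P$.
\end{ex}

The second example shows that $v$ need not be balanced, and that stability alone does not ensure a lifting.

\begin{ex}\label{ex2}
Let $F=\R(s)(\!(t)\!)$. Let $u$ be the $t$-adic valuation, and let $v$ be its composition with the $s$-adic valuation of $\R(s)$. Define $(A,\s)$ as in Example~\ref{ex1}, but with $i^3=1+s$. Since $1+s$ is not a cube in $\C(s)$, the algebra $A$ is a division algebra and $\Lambda_u=\tfrac13\Z$. Since $1+s$ is a cube in $F^h$, we have $\Lambda_v=\Gamma_v$. As $\tfrac13\Z\not\subseteq\half\Z$, the valuation $v$ is not balanced in $A$.

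The $u$-residue field of $A$ is $\C(\sqrt[3]{1+s})$. Every ordering of $\R(s)$ extends to its symmetric part $\R(\sqrt[3]{1+s})$, and this gives a cone containing $1$. By Theorem~\ref{all}, applied to $u$, there is a positive cone containing $1$ over every ordering of $F$, including those compatible with $v$. However, $\s$ exchanges two primitive idempotents of $F(\omega,i)\ox_FF^h$. By (G4) there is no $\s$-special $v$-gauge, contrary to \cite[Thm.~5.16]{AU}.

There is a $\s$-invariant $v$-gauge $w$ for which the monomials $i^aj^b$, $0\leq a,b\leq2$, form a splitting basis over $F(\omega)$, with $w(i)=0$ and $w(j)=\tfrac13v(t)$. Here $A_0=\C[X]/(X^3-1)$ has symmetric part $\R\x\C$, and $\CQ=\R_{\geq0}\x\{0\}$ is a positive cone. As $\Gamma_w$ is a group with $[\Gamma_w:\Gamma_v]=3$, this cone is $P$-stable for every lifting $P$. Yet it has no lifting, by Theorem~\ref{main}.
\end{ex}

The last example shows why non-maximal cones on $A_0$ must be admitted, even for involutions of the first kind.

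\begin{ex}
Let $F=\Q(\!(t)\!)$ and $A=(2,t)_F$. Let $\s$ fix the standard generators $i$ and $j$, and let $w$ extend the $t$-adic valuation. Then $A_0=\Q(\sqrt2)$ with the identity involution, and $a\mapsto\wt t^{\,-1}\wt ja\wt j$ is the nontrivial automorphism of $A_0$.

By Theorem~\ref{main}, the cone of totally nonnegative elements lifts over the ordering with $t>0$, and over no other. This cone is not maximal. On the other hand, each ordering of $\Q(\sqrt2)$ is a positive cone containing $1$ that has no lifting, although $\s$ is positive when $t>0$. Thus \cite[Thms.~6.11 and 8.2]{AU} also need to be amended as in Theorem~\ref{main}.
\end{ex}

\end{document}
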